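# Global Stability and Logarithmic Drift of Fronts in Nonlinear Parabolic Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bounded solutions of $u_t=F(u,Du,D^2u)$ when all constants are diffusive equilibria and the data have different limits in different directions. On the line, every such solution approaches a self-similar front, whatever the size of the front and of the data. We find the first correction, which contains an explicit drift $\kappa\log t$, and bound the remainder by the optimal $t^{-1}\log t$. This removes smallness, analyticity and divergence form from the front theorem of Bricmont, Kupiainen and Lin, and shows that the anomalous exponent they anticipated does not occur on the line. In any dimension, monotone fronts of any size and small Lipschitz fronts are globally attracting. An explicit front in the plane does have an anomalous exponent, and becomes unstable at strong coupling.

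## 1. Introduction

Suppose that every constant solves a diffusion equation, and that the initial data join different constants at infinity. One expects the solution to approach a front $\phi(x/\sqrt t)$. One also expects universality: $\phi$ should depend only on the values at infinity and on the scale-invariant part of the equation.

Bricmont, Kupiainen and Lin [1, Theorem 3] proved this by a renormalization group (RG) method for
$$u_t=\partial_x\big((1+a(u,u_x))u_x\big),$$
with $a$ analytic, small limits $u_\pm$, and data close to the front. They obtained a correction of order $t^{-1/2}$ and a remainder $O(t^{-1+\delta})$. For equations without a conservation law they anticipated an anomalous correction $t^{-1/2+O(\epsilon)}$ [1, Section 4, Remark 2]. They also regarded the restriction to one dimension as essential.

The large data results that we know of use special structure. Van Duyn and Peletier [2] and Bertsch [3] treat the scale-invariant equation $u_t=(D(u)u_x)_x$. Mielke and Schindler [4] treat a mass-action system by an entropy method. For the Ginzburg–Landau equation [5] and for wave trains [6], the perturbation must be small. Iyer and Sandstede [7] allow large phase offsets, provided that the phase varies slowly.

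We treat a general fully nonlinear, possibly degenerate, scalar equation, with no smallness condition on the solution. On the line we prove (Theorem 3) that
$$u(\kappa\log t+\sqrt t\,y,\,t)=\phi(y)+t^{-1/2}\big(\psi(y)+Af(y)\big)+O(t^{-1}\log t).$$
Only the number $A$ depends on the data. The absence of a conservation law produces the drift $\kappa\log t$ and leaves the exponent unchanged.

In any dimension we prove global convergence to monotone fronts, at the optimal rate $t^{-1/2}\log t$ (Theorem 1), and to small fronts that need not be monotone (Theorem 2). Some such hypothesis is needed: in the plane, anomalous exponents occur and can destroy universality (Theorem 4).

## 2. The Renormalization Group Flow

We consider real solutions of
$$u_t=F(u,Du,D^2u),\qquad x\in\mathbf R^N,\qquad u(\cdot,0)=u_0,\tag{2.1}$$
under two hypotheses.

**(H1)** $F(u,p,M)$ is continuous, and nondecreasing in the symmetric matrix $M$.

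**(H2)** $F$ is $C^\infty$ near the line $\{p=0,\ M=0\}$. On this line $F=0$, $F_p=0$, and $a(u):=F_M(u,0,0)$ is positive definite.

A *solution* is a bounded continuous viscosity solution on $\mathbf R^N\times[0,\infty)$, for example a bounded classical one. Only the values of $F$ for $u$ near the range of the solution matter. The class contains the mean curvature flow of graphs and the porous medium equation with data bounded away from zero. After a cutoff away from the origin, it contains the real equations (4.1) and (4.2) of [1].

We write $F[u]=F(u,Du,D^2u)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The constant $C$ may change from line to line.

As in [1], put $u_L(x,t)=u(Lx,L^2t)$. This solves (2.1) with $F$ replaced by $F_L(u,p,M)=L^2F(u,p/L,M/L^2)$. On bounded sets, $F_L$ is smooth for large $L$ and converges with all derivatives to
$$F^*(u,p,M)=a(u):M+b(u)(p,p),\qquad b(u)=\tfrac12F_{pp}(u,0,0).$$
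By Taylor's formula, on bounded sets and for large $L$,
$$|F_L-F^*|\le CL^{-1}\big(|p|^3+|p||M|+|M|^2\big).\tag{2.2}$$
We set $F_\infty=F^*$. A *fixed point* is a bounded smooth $\phi$ such that $\phi(x/\sqrt t)$ solves $u_t=F^*[u]$.

We use two known results, besides standard linear parabolic estimates.

**(T1)** [8, Chapter V]. If $h$ and all its derivatives are bounded, then $W_t=F^*[W]$, $W(\cdot,0)=h$, has a unique global solution that is bounded with all derivatives. It lies between $\inf h$ and $\sup h$. Moreover $|D^kW|\le C_kt^{-k/2}$, where $C_k$ depends on $h$ only through $\sup|h|$.

**(T2)** (Wang [9, Theorem 1.1], after Savin [10]). Let $H$ satisfy (H1) and $H(0,0,0)=0$. Suppose that it is smooth and uniformly elliptic for $|w|,|p|,|M|\le1$. There are $\mu_0,C>0$, depending only on $N$ and on the ellipticity constants and $C^2$ norm of $H$ on that set, with the following property. A viscosity solution of $w_t=H[w]$ in the unit parabolic cylinder with $|w|\le\mu_0$ has, in the half cylinder, $C^2$ norm at most $1/2$ and $C^{2,1/2}$ norm at most $C$.

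We also need three lemmas.

**Lemma 1.** *Let $B$ be smooth on $\mathbf R^N\times[t_0,t_1]$, with $B$, $DB$, $D^2B$ bounded. Let $L\le\infty$ be large. Suppose that $B_t\ge F_L[B]$, that $v$ is a solution of $v_t=F_L[v]$, and that $v\le B+\epsilon$ at time $t_0$, where $\epsilon\ge0$. Then $v\le B+\epsilon e^{K(t-t_0)}$. The constant $K$ and the threshold for $L$ depend only on $F$ and the bounds for $v,B,DB,D^2B$. The symmetric statement holds for subsolutions.*

**Proof.** Let $\tilde B=B+E$, where $E=e^{K(t-t_0)}(\epsilon+\epsilon'\langle x\rangle)$ and $\epsilon'>0$ is small. If $v<\tilde B$ fails somewhere, there is a first contact point. There $\tilde B=v$ and $\tilde B_t\le F_L[\tilde B]$. The arguments of $F_L$ lie in a fixed bounded set, so
$$B_t+KE\le F_L[\tilde B]\le F_L[B]+CE.$$
This is impossible if $K>C$. Let $\epsilon'\to0$. $\square$

**Lemma 2.** *Let $\phi$ be a fixed point with bounded derivatives. There is $\mu>0$, depending only on $F$ and $\sup|\phi|$, such that any solution with $\limsup_{t\to\infty}\sup_x|u-\phi(x/\sqrt t)|\le\mu$ is smooth for large $t$, and then*
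$$|\partial_t^jD^ku|\le C_{jk}\,t^{-j-k/2}.$$

**Proof.** Put $c=\phi(x_0/\sqrt{t_0})$, $\ell=\vartheta\sqrt{t_0}$ and
$$w(x,t)=u(x_0+\ell x,\,t_0+\ell^2t)-c.$$
Then $w$ solves the equation with $H(w,p,M)=F_\ell(c+w,p,M)$, and the constants in (T2) are uniform for large $\ell$. Take $\mu=\mu_0/2$. Both $D\phi$ and $y\cdot D\phi=-2F^*[\phi]$ are bounded. Hence $|w|\le\mu_0$ on the unit cylinder, for a fixed small $\vartheta$, all $x_0$ and all large $t_0$. Apply (T2) and then Schauder's estimates. $\square$

**Lemma 3.** *Fix $m>0$, $0<\delta<m/2$, $K\ge0$, and a compact set of positive definite matrices $a$. For $Y\ge1$ put*
$$\rho(y)=(1+|y|^2/Y^2)^{-m/2},\qquad q=|y|^2/(Y^2+|y|^2).$$
*If $Y$ is large, then $|D\rho|+|D^2\rho|\le C\rho$ and, for some $c_0>0$,*
$$a:D^2\rho+K|D\rho|^2+\tfrac12y\cdot D\rho\le-\Gamma\rho,\qquad\Gamma=c_0(1-q)+(\tfrac m2-\delta)q.$$

**Proof.** Differentiation gives $y\cdot D\rho=-mq\rho$ and
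$$a:D^2\rho+K|D\rho|^2\le Y^{-2}\Big(-m(1-q)\operatorname{tr}a+\big(m(m+2)|a|+Km^2\big)q\Big)\rho.$$
Choose $Y$ so that $Y^{-2}(m(m+2)|a|+Km^2)\le\delta$. $\square$

## 3. Non-Gaussian Fixed Points: Global Stability

We describe the data at infinity by a bounded measurable function $G$ on $\mathbf R^N$ with $G(\lambda x)=G(x)$ for $\lambda>0$.

### A. The monotone case

Call $G$ *monotone* if there is a vector $\mathbf e$ such that
$$G(x+z)\ge G(x)\quad\text{for all }x\text{ and all }|z-\mathbf e|\le1.\tag{3.1}$$
By homogeneity, the same holds for positive multiples of these $z$. We assume that for each $\epsilon>0$ there is $R$ with
$$G(x-R\mathbf e)-\epsilon\le u_0(x)\le G(x+R\mathbf e)+\epsilon\quad\text{for }|x|\ge R.\tag{3.2}$$
For rates we use a stronger condition: for some $m>1$, $R$, $C$ and all $x$,
$$G(x-R\mathbf e)-C\langle x\rangle^{-m}\le u_0(x)\le G(x+R\mathbf e)+C\langle x\rangle^{-m}.\tag{3.3}$$

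**Theorem 1.** *Let $G$ be monotone. There is a fixed point $\phi$, depending only on $G,a,b$, with $\phi(r\xi)\to G(\xi)$ as $r\to\infty$ at each continuity point $\xi\neq0$ of $G$. Every solution whose data satisfy (3.2) obeys*
$$\sup_x|u(x,t)-\phi(x/\sqrt t)|\to0\qquad(t\to\infty).\tag{3.4}$$
*If $G$ is not constant and (3.3) holds, the left side is $O(t^{-1/2}\log t)$.*

**Remark 1.** For $N=1$, every step function $G$ with values $u_\pm$ is monotone, and (3.2) says only that $u_0(\pm\infty)=u_\pm$. For $N\geq2$, $G$ may take any two values on the two sides of a conical Lipschitz graph. The upper bound on $u$ in (3.4) uses only the upper bound in (3.2).

**Proof.** We prove the upper bounds. The lower bounds follow by considering $-u(-x,t)$.

(a) *The fixed point.* Let $h=G*\chi$, where $\chi$ is a smooth even probability density supported in the unit ball. By (3.1),
$$G(x-\mathbf e)\le h(x)\le G(x+\mathbf e).$$
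Let $W$ be the solution given by (T1), and put $W_\lambda(x,t)=W(\lambda x,\lambda^2t)$. For all $\lambda,\lambda'>0$, the inequality
$$W_\lambda(x,t)\le W_{\lambda'}\big(x+(1/\lambda+1/\lambda')\mathbf e,\,t\big)$$
holds at $t=0$. By Lemma 1 it holds for all $t$. Therefore
$$|W_\lambda-W_{\lambda'}|\le C(1/\lambda+1/\lambda')\,t^{-1/2}.$$
So $W_\lambda$ converges as $\lambda\to\infty$, with all derivatives for $t>0$, to a scale-invariant solution $U=\phi(x/\sqrt t)$. It satisfies
$$U(x-\mathbf e/\lambda,t)\le W_\lambda(x,t)\le U(x+\mathbf e/\lambda,t).\tag{3.5}$$
Letting $t\to0$ and then $\lambda\to\infty$ gives the limits of $\phi$ at infinity.

Put $s=1+t$ and $\omega=\sqrt s\,\partial_{\mathbf e}W$. By (T1), $|D^kW|\le C_ks^{-k/2}$, so $\omega$ is bounded. By Lemma 1, $\partial_{\mathbf e+z}W\ge0$ for $|z|\le1$, which gives $|DW|\le\partial_{\mathbf e}W$. A nonnegative function $g$ on $\mathbf R^N$ satisfies $|Dg|^2\le2g\sup|D^2g|$. Applying this to $g=\partial_{\mathbf e+z}W$, we obtain
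$$\sqrt s\,|DW|\le\omega,\qquad s\,|D^2W|\le C\sqrt\omega.\tag{3.6}$$

(b) *A supersolution.* Given $m>1$ and $\theta_0>0$, consider
$$B(x,t)=W(x+\sigma(t)\mathbf e,t)+\eta,\qquad\eta=\theta(t)\rho(y),\qquad y=x/\sqrt s,$$
with $0<\theta\le\theta_0$. The values of $B$ lie in a fixed compact interval. Let $K'$ bound $|b|$ there. Take $\rho$ from Lemma 3, for the matrices $a(B)$, with $K=K'\theta_0$ and $\delta=(m-1)/4$. Since $m/2-\delta>1/2$, there are $\alpha\in(0,1/4)$ and $Y_1$ such that
$$\Gamma\ge3\alpha\ \text{ everywhere},\qquad\Gamma\ge\tfrac12+2\alpha\ \text{ for }|y|\ge Y_1.$$

Below, $W$ and $\omega$ are evaluated at $(x+\sigma\mathbf e,t)$. From (3.6) and $|D\eta|\le C\eta/\sqrt s$,
$$s\big(F^*[B]-F^*[W]\big)\le s\big(a(B):D^2\eta+K'|D\eta|^2\big)+C\sqrt\omega\,\eta.$$
The last term is at most $\alpha\eta+C'\theta\omega$. From (2.2) and (3.6),
$$s\,|F_L[B]-F^*[B]|\le CL^{-1}s^{-1/2}(\omega+\eta).$$
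Finally, $B_t=F^*[W]+\sigma'\omega/\sqrt s+\eta_t$. Lemma 3 now gives, for all large $L$,
$$s\big(B_t-F_L[B]\big)\ge\big(\sqrt s\,\sigma'-C_1\theta-C_1s^{-1/2}\big)\omega+\big(s\theta'/\theta+\Gamma-2\alpha\big)\eta.\tag{3.7}$$
Neither $C_1$ nor the threshold for $L$ depends on the functions $\sigma,\theta$. Thus $B$ is a supersolution if
$$\theta=\theta_0s^{-\alpha},\qquad\sigma'=C_1(\theta s^{-1/2}+s^{-1}),\qquad\sigma(0)=2.\tag{3.8}$$
With this choice, $\sigma\le Cs^{1/2-\alpha}$ and $B(x,0)\ge G(x+\mathbf e)+\theta_0\rho(x)$.

(c) *Convergence.* Assume (3.2). Take $m=2$ and $\theta_0>2(\sup|u_0|+\sup|G|)$. Given $\epsilon>0$, we have $u_L(\cdot,0)\le B(\cdot,0)+\epsilon$ for all large $L$: use (3.2) for $|x|\ge1$, and $\rho\ge1/2$ for $|x|\le1$. Lemma 1 and (3.5) give, for $T\ge1$,
$$u_L(x,T)\le\phi(x/\sqrt T)+CT^{-\alpha}+\epsilon e^{KT}.$$
Let $L\to\infty$, then $\epsilon\to0$, then $T\to\infty$. This proves (3.4).

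Under (3.3), use the $m$ given there and a large $\theta_0$. For a fixed large $L$ we have $u_L\le B$ at $t=0$, hence at all times. For large $t$ and $y=x/\sqrt t$, this bound and the corresponding lower bound give
$$\phi(y-Ct^{-\alpha}\mathbf e)-Ct^{-\alpha}\langle y\rangle^{-m}\le u(x,t)\le\phi(y+Ct^{-\alpha}\mathbf e)+Ct^{-\alpha}\langle y\rangle^{-m}.\tag{3.9}$$
This includes the case of constant $G$.

(d) *The rate.* The function $\partial_{\mathbf e}U\ge|DU|$ solves a linear parabolic equation. If it vanished at one point, the strong maximum principle would make $\phi$ constant. By (3.5), $h$ and then $G$ would be constant. So for nonconstant $G$ we have $\partial_{\mathbf e}\phi>0$.

Also $\omega(\sqrt s\,y,t)\to\partial_{\mathbf e}\phi(y)$ locally uniformly. Hence there is $c_1>0$ such that $\omega\ge c_1$ in (3.7) whenever $|y|\le Y_1$, $0\le\sigma\le\sqrt s$ and $s$ is large.

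Use (3.8) up to a large value $s=s_1$. From there, continue $\theta$ and $\sigma$ by
$$\theta=\theta_0s_1^{-\alpha}(s_1/s)^{1/2},\qquad\sigma'=(C_1+c_1^{-1})\theta s^{-1/2}+C_1s^{-1}.$$
Then
$$\sigma\le Cs_1^{1/2-\alpha}\big(1+\log(s/s_1)\big),$$
which is at most $\sqrt s$ if $s_1$ is large. For $|y|\ge Y_1$, both terms in (3.7) are nonnegative. For $|y|\le Y_1$, the first is at least $\theta$ and the second is at least $-\theta/2$. Thus $u_L\le B$ persists. Now $\sigma=O(\log t)$ and $\theta=O(t^{-1/2})$, and (3.5) gives the rate. $\square$

### B. The small amplitude case

Monotonicity can be dropped if the front is small. The data may still be large.

**Theorem 2.** *For each $c\in\mathbf R$ there is $\epsilon_0>0$ with the following property. If $G$ is Lipschitz on the unit sphere and $|G-c|\le\epsilon_0$, there is a fixed point $\phi$ with $\phi(r\xi)\to G(\xi)$ such that (3.4) holds for every solution with $u_0-G\to0$ at infinity.*

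**Proof.** Let $u$ be such a solution, for $F$ or for $F^*$. Remark 1, applied to the constants $c\pm\epsilon_0$, gives
$$\limsup_{t\to\infty}\sup_x|u-c|\le\epsilon_0.$$
If $\epsilon_0$ is small, Lemma 2 shows that the $u_L$ have smooth limit points $U$ on $t>0$ as $L\to\infty$. These solve $U_t=F^*[U]$ and satisfy $|U-c|\le\epsilon_0$. By (T1) and interpolation, $\sqrt t|DU|+t|D^2U|$ is uniformly small with $\epsilon_0$.

Next we control the far field. Let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta(0)=0$, and $\zeta=1$ outside the unit ball. Let $|x_0|=1$ and let $\delta>0$ be small. For suitable constants independent of $x_0$ and $\delta$, the function
$$G(x_0)+C\delta+C'\zeta\big((x-x_0)/\delta\big)+C''t/\delta^2$$
is a supersolution for $F_L$ on $0\le t\le\delta^3$, and lies above $u_L$ at $t=0$, once $L\ge L(\delta)$. Together with the symmetric bound, this gives
$$|u(x,t)-G(x)|\le C\delta\quad\text{if }|x|\ge L(\delta)\text{ and }t\le\delta^3|x|^2.\tag{3.10}$$
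Hence $|U-G|\le C\langle x/\sqrt t\rangle^{-2/3}$.

Let $d$ be the difference of two limit points, possibly of different solutions. It satisfies
$$d_t=a(U):D^2d+b_1\cdot Dd+b_0d,$$
with $\sqrt t|b_1|+t|b_0|$ small. Apply Lemma 3 with $m=2/3$ and $K=0$ to the matrices $a(v)$, $|v-c|\le1$. For some $\alpha>0$ and all small $\epsilon_0$, independently of $G$, the function $t^{-\alpha}\rho(x/\sqrt t)$ is a supersolution of this linear equation. Starting at time $t_0$, we get $|d|\le C(t_0/t)^\alpha$. Letting $t_0\to0$ gives $d=0$.

The solution (T1) with $h=G*\chi$ is an admissible $u$, so there is exactly one limit point. It is scale-invariant, since rescaling maps limit points to limit points. Estimate (3.10) makes the convergence uniform. $\square$

## 4. One Dimension: Logarithmic Drift

Let $N=1$, and let $\phi$ be the front of Theorem 1 joining $u_-$ to $u_+$. Translation invariance makes $\phi'$ an eigenfunction of the linearized RG flow, with decay exactly $t^{-1/2}$. The leading irrelevant terms of $F$ are
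$$R_3[u]=\tfrac16F_{ppp}(u,0,0)\,u_x^3+F_{pM}(u,0,0)\,u_xu_{xx}.$$
After rescaling, they are also of order $t^{-1/2}$. This resonance causes the drift. Define
$$\Theta(u)=\int_0^u\frac1{a(v)}\exp\Big(\int_0^v\frac ba\Big)dv,\qquad f(y)=\exp\Big(-\int_0^y\frac{z/2+b(\phi)\phi'}{a(\phi)}\,dz\Big),$$
$$\kappa=-\frac1{\Theta(u_+)-\Theta(u_-)}\int_{\mathbf R}\Theta'(\phi)R_3[\phi]\,dy,\tag{4.1}$$
with $\kappa=0$ if $u_+=u_-$. The fixed point equation shows that $\phi'$ is a multiple of $f$. Fix $m>2$ and put
$$\|v\|_k=\max_{j\le k}\sup_y\langle y\rangle^m|v^{(j)}(y)|.$$

**Theorem 3.** *Let $u_\pm\in\mathbf R$ be arbitrary. There is a Schwartz function $\psi$, depending only on $F$ and $u_\pm$, with the following property. Every solution with $u_0(x)=u_\pm+O(|x|^{-m})$ as $x\to\pm\infty$ is smooth for large $t$. Moreover, for some number $A$, all $k$ and large $t$,*
$$\Big\|u(\kappa\log t+\sqrt t\,\cdot,t)-\phi-t^{-1/2}(\psi+Af)\Big\|_k\le C_k\,t^{-1}\log t.\tag{4.2}$$

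**Remark 2.** With $m=k=4$, this norm controls the norm (4.22) of [1], and the data of [1, Theorem 3] are admissible. In divergence form, $R_3$ is a total derivative and $\kappa=0$, and conservation of mass determines $A$. In [1] the two terms of order $t^{-1/2}$ are merged into one function. We separate them because $\psi$ is not proportional to the mass.

If $u_+=u_-$, then $\psi=0$ and $f$ is a Gaussian. We then obtain the Gaussian asymptotics of [1, Theorem 1] for large data, for nonlinearities satisfying (H1) and (H2).

**Remark 3.** The correction $t^{-1/2+O(\epsilon)}$ anticipated in [1] does not occur. For $u_t=u_{xx}+u_x^3$, which has the form (4.2) of [1], our formula gives
$$\kappa=-\frac{(u_+-u_-)^2}{4\sqrt3\,\pi}.$$
Taking planar fronts shows that the rate in Theorem 1 is optimal in every dimension. In this example $u_x$ solves a convection-diffusion equation whose logarithmic correction was found by Zuazua [11].

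**Remark 4.** The remainder is optimal, even in the setting of [1, Theorem 3]. Take $u_t=u_{xx}+(u_x^3)_x$ and $u_+>u_-$. Then $\kappa=0$, $\psi=0$ and $f$ is even. The moment $I(t)=\int x\,(u-\phi(x/\sqrt t))\,dx$ satisfies
$$I'=-\int u_x^3\,dx\sim-t^{-1}\int\phi'^3\,dy,$$
so $|I|$ grows like $\log t$. But $|I|$ is at most $Ct$ times the left side of (4.2).

**Proof.** (a) *Reduction.* The substitution $\tilde u=\Theta(u)$ preserves (H1), (H2), the condition on the data and the form of (4.2). Since $(a\Theta')'=b\Theta'$, the new scale-invariant part is $(\tilde a(\tilde u)\tilde u_x)_x$, where $\tilde a\circ\Theta=a$. The new $R_3$ is $\Theta'(u)R_3[u]$. We may therefore assume $b=a'$, so that $\Theta$ is linear.

Write $\bar a(y)=a(\phi(y))$. Then $(\bar af)'=-yf/2$, so $f$, $\phi'$ and all their derivatives have Gaussian decay. The linearization at $\phi$ is
$$\mathcal Lv=(\bar av)''+\tfrac12yv',\qquad\text{and}\qquad\mathcal Lf=-\tfrac12f.$$

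Put $H=R_3[\phi]+\kappa\phi'$. By (4.1), $\int H=0$, so $H_1(y)=\int_{-\infty}^yH$ has Gaussian decay. With $p(y)=\int_0^yz\,dz/(2\bar a)$, define
$$\psi(y)=-\frac{1}{\bar a(y)}\int_0^ye^{p(z)-p(y)}H_1(z)\,dz.$$
This is a Schwartz function, because $p(y)-p(z)\ge c(y^2-z^2)$ for $z$ between $0$ and $y$. It solves $(\bar a\psi)'+y\psi/2=-H_1$, hence $(\mathcal L+\frac12)\psi=-H$.

(b) *The equation for the remainder.* By Theorem 1 and Lemma 2, $u$ is smooth for large $t$, with scale-invariant bounds. Put $\tau=\log t$ and $V(y,\tau)=u(\kappa\tau+\sqrt t\,y,t)$. Then
$$V_\tau=(a(V)V')'+\tfrac12yV'+e^{-\tau/2}\big(R_3[V]+\kappa V'\big)+e^{-\tau}R_4.\tag{4.3}$$
Here $R_4$ is a smooth function of $(V,V',V'',e^{-\tau/2})$ that vanishes when $V'=V''=0$. Set $v=V-\phi$ and $z=v-e^{-\tau/2}\psi$. By the choice of $\psi$,
$$z_\tau=\mathcal Lz+Q,\qquad\|Q\|_0\le C\big(\|v\|_2+e^{-\tau/2}\big)^2.\tag{4.4}$$

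Derivatives can be recovered from sup norms. Let $V_1=\phi$ and $V_2=\phi+e^{-\tau/2}(\psi+Af)$, with any fixed $A$. Then $V_i$ satisfies (4.3) up to an error that is $O(e^{-i\tau/2})$ in the Schwartz class, together with its $\tau$-derivatives.

In the variables $(x,t)$, the difference $V-V_i$ therefore solves an inhomogeneous linear parabolic equation. By Lemma 2, for large $t$ this equation is uniformly parabolic, and its coefficients obey scale-invariant bounds of all orders. Apply Schauder's estimates on cylinders of radius $\sqrt t/2$, on which the weight varies by a bounded factor. This gives
$$\|(V-V_i)(\tau)\|_k\le C_k\Big(\sup_{[\tau-1,\tau]}\|V-V_i\|_0+e^{-i\tau/2}\Big).\tag{4.5}$$

(c) *Iteration.* We use the following lemma, proved below.

**Lemma 4.** *Let $z_\tau=\mathcal Lz+Q$ for large $\tau$, with $\|z\|_2$ bounded and $\|Q\|_0\le Ce^{-\mu\tau}$, where $0<\mu\le1$ and $\mu\ne1/2$. Put $r(\tau)=e^{-\mu\tau}$ if $\mu<1$, and $r(\tau)=\tau e^{-\tau}$ if $\mu=1$. Then $\|z-Ae^{-\tau/2}f\|_0\le Cr(\tau)$ for some $A$.*

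By (3.9) and the decay of $\phi'$, we have $\|v\|_0\le Ce^{-\alpha\tau}$. Decrease $\alpha$ so that no $2^j\alpha$ equals $1/2$.

Suppose $\|v\|_0\le Ce^{-\gamma\tau}$ with $\gamma<1/2$ and $\gamma\neq1/4$. Then (4.5), (4.4) and Lemma 4 with $\mu=2\gamma$ give the same bound with $\gamma$ replaced by $\min(2\gamma,1/2)$. After finitely many steps, $\gamma=1/2$.

Now $\|Q\|_0\le Ce^{-\tau}$. Lemma 4 with $\mu=1$ gives $\|V-V_2\|_0\le C\tau e^{-\tau}$ for some $A$, and (4.5) gives (4.2). $\square$

**Proof of Lemma 4.** Normalize $f$ so that $\int f=1$. The mass $J=\int z$ satisfies $J'=-J/2+\int Q$. Hence $J=Ae^{-\tau/2}+O(e^{-\mu\tau})$.

The function $\tilde z=z-Jf$ has zero mass. It solves the equation of the lemma with source $\tilde Q=Q-f\int Q$, which also has zero mass. Let $Z$ and $S$ be the second primitives of $\tilde z$ and $\tilde Q$, taken from $-\infty$. Since $m>2$, $Z$ is bounded and $|S|\le Ce^{-\mu\tau}$. Integrating the equation twice gives
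$$Z_\tau=\bar aZ''+\tfrac12yZ'-Z+S.$$
The maximum principle yields $|Z|\le Cr(\tau)$. Interior $L^p$ estimates, applied first to $Z$ and then to $\tilde z=Z''$, give $|\tilde z|\le Cr(\tau)$ on bounded intervals.

Since $\bar a'$ and $\bar a''$ decay and $m>2$, there are $\delta>0$ and $Y_2$ with
$$\mathcal L|y|^{-m}\le-(1+\delta)|y|^{-m}\quad\text{for }|y|\ge Y_2.$$
Also $r'\ge-r$. Thus, for large $K$, the functions $\pm Kr(\tau)|y|^{-m}$ are barriers for $\tilde z$ on $|y|\ge Y_2$. This gives $\|\tilde z\|_0\le Cr(\tau)$. $\square$

## 5. Two Dimensions: An Anomalous Exponent

For $0\le\nu\le1$, consider in $\mathbf R^2$ the equation
$$u_t=\Delta u+\nu\beta(u)\,(uu_{12}-u_1u_2),\qquad\beta(u)=\frac4{\sqrt{1+4u^2}},\tag{5.1}$$
where subscripts denote spatial derivatives. It is scale-invariant, and it satisfies (H1) and (H2) because $|u\beta(u)|<2$.

The nonlinear term vanishes on products. So, with $E(y)=\operatorname{erf}(y/2)$, the function
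$$\phi(y)=E(y_1)E(y_2)$$
is a fixed point for every $\nu$. Its limit at infinity is the chequerboard $\operatorname{sign}(x_1x_2)$. Let $g=\pi^{-1}e^{-|y|^2/4}$, and let $u^\epsilon$ solve (5.1) for $t\ge1$ with $u^\epsilon(\cdot,1)=\phi+\epsilon g$. When $\nu=0$, the perturbation decays like $t^{-1}$.

**Theorem 4.** *There is $\epsilon_0>0$ such that the following hold for $0<\epsilon\le\epsilon_0$.*

*(i) If $0\le\nu\le1/17$, then for $t\ge1$,*
$$\frac\epsilon\pi\,t^{-1+1.05\nu}\le\sup_x|u^\epsilon(x,t)-\phi(x/\sqrt t)|\le\frac\epsilon\pi\,t^{-1+17\nu}.$$

*(ii) If $\nu=1$, there are fixed points $\phi_-<\phi<\phi_+$, independent of $\epsilon$, such that $u^{\pm\epsilon}(\sqrt t\,y,t)\to\phi_\pm(y)$ locally uniformly. All three have the same limits at infinity off the axes.*

**Proof.** In the variables $y=x/\sqrt t$ and $\tau=\log t$, equation (5.1) reads $V_\tau=\mathcal N[V]$, where $\mathcal N[V]=F[V]+\frac12y\cdot DV$.

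For $1/2\le\mu\le1$, put $g_\mu=\pi^{-1}e^{-\mu|y|^2/4}$ and $P_\mu(y)=E'(y)+\mu yE(y)/2$. Since $\phi\phi_{12}=\phi_1\phi_2$, the derivative of $\beta$ drops out of the linearization. The remaining terms factor: for $v=g_\mu$,
$$\phi v_{12}+\phi_{12}v-\phi_1v_2-\phi_2v_1=P_\mu(y_1)P_\mu(y_2)\,v.$$
The quadratic remainder is at most $C\nu\epsilon^2\langle y\rangle^4g_\mu^2\le C'\nu\epsilon^2g_\mu$. Hence
$$\frac{\mathcal N[\phi+\epsilon g_\mu]}{\epsilon g_\mu}=-\mu-\mu(1-\mu)\frac{|y|^2}4+\nu\beta(\phi)P_\mu(y_1)P_\mu(y_2)+O(\nu\epsilon).\tag{5.2}$$

First take $\mu=1$. Then $P_1'=E/2$, so $(P_1^2-E^2/2)'=yE^2/2$. This gives $P_1^2\ge1/\pi+E^2/2$. By the Cauchy–Schwarz inequality,
$$P_1(y_1)P_1(y_2)\ge1/\pi+|\phi|/2.$$
Since $|\phi|\le1$,
$$\beta(\phi)P_1(y_1)P_1(y_2)\ge\frac{4/\pi+2|\phi|}{1+2|\phi|}\ge\frac{4/\pi+2}3>1.09.$$
For $\epsilon\le\epsilon_0$, (5.2) is therefore at least $-1+1.05\nu$. So $\phi+\epsilon e^{(-1+1.05\nu)\tau}g$ is a subsolution as long as the coefficient of $g$ is at most $\epsilon_0$.

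Next take $\nu\le1/17$ and $\mu=1-8\nu$. We have $\beta\le4$ and $P_\mu(y_1)P_\mu(y_2)\le2+|y|^2/4$. The terms in $|y|^2$ then have a nonpositive sum, and (5.2) is at most $-1+17\nu$. So $\phi+\epsilon e^{(-1+17\nu)\tau}g_\mu$ is a supersolution. Since $g\le g_\mu$, Lemma 1 proves (i).

Now let $\nu=1$. The rescaled solution $V^\epsilon$ satisfies
$$V^\epsilon(\tau)\ge\phi+\min(\epsilon e^{0.05\tau},\epsilon_0)\,g\ge V^\epsilon(0).$$
By comparison, $V^\epsilon$ is nondecreasing in $\tau$. By (T1), it converges to a fixed point $\phi_+\ge\phi+\epsilon_0g$. We have $V^\epsilon\le V^{\epsilon_0}$, and $V^\epsilon$ lies above $V^{\epsilon_0}(0)$ after a finite time. Hence $\phi_+$ does not depend on $\epsilon$.

Let $G$ equal $-1$ on one of the two quadrants where $x_1x_2<0$, and $1$ elsewhere. It is monotone, and $\phi+\epsilon g$ satisfies the upper bound in (3.2). By Remark 1, $\limsup_{r\to\infty}\phi_+(r\xi)\le G(\xi)$ off the axes. Using both quadrants and $\phi_+\ge\phi$, we see that $\phi_+$ has the same limits as $\phi$.

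Finally, the symmetry $u\mapsto-u(-x_1,x_2,t)$ of (5.1) fixes $\phi$ and reverses the sign of $g$. It gives $\phi_-$. $\square$

## 6. Discussion

In the language of critical phenomena, the exponent $1/2$ on the line is protected by a symmetry. The translation mode $\phi'$ has one sign, so it is the leading eigenfunction for any amplitude. The irrelevant terms can only resonate with it, which produces a logarithm.

For the chequerboard, the translation modes change sign, and nothing protects the leading exponent. It varies with the coupling, as in Barenblatt's equation [12] and in homogeneous fully nonlinear equations [13]. At strong coupling the perturbation becomes relevant, and the values at infinity no longer determine the limit. Coexisting self-similar solutions are familiar from geometric flows; see for example [14].

Several ingredients are borrowed. The scaling limit $F^*$ and the one-dimensional problem come from [1]. Barriers built from a shifted front and a decaying term go back to Fife and McLeod [15]. The change of dependent variable and the passage to primitives are classical. What allows large data here is (3.6). It lets a shift of the front absorb the terms caused by the dependence of $a$ and $b$ on $u$, while the rescaling keeps the barrier in the region where $F$ is nondegenerate.

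Unlike the method of [1], ours uses the maximum principle. It does not cover systems, complex solutions or higher order operators. It also excludes source terms such as $u^4$, for which large solutions can blow up. The theorems apply to every bounded solution, but we do not assert that one exists for every $F$ satisfying (H1) and (H2). For uniformly parabolic quasilinear equations with natural growth, existence is classical [8].
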